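# Uniform measures on arbitrary concurrent systems, and a Frobenius–Victory theorem for partially commuting matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbes constructed a uniform measure for every finite concurrent system whose graph of states is strongly connected. Uniqueness was later proved when, in addition, the trace monoid is irreducible and every letter is used. We remove all these hypotheses. For an arbitrary finite weighted system we give necessary and sufficient conditions for existence and for uniqueness, and we list all uniform measures explicitly. These results follow from a description of the extreme rays of a cone attached to any partially commuting family of nonnegative matrices. We also determine all roots of smallest modulus of the Möbius determinant, with their multiplicities, and prove an existence and uniqueness theorem for countably infinite state sets.

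## 1. Introduction

### 1.1 Setting

Let $\Sigma$ be a finite alphabet with a symmetric irreflexive relation called *independence*. Other pairs of letters, including the pairs $(a,a)$, are *dependent*. The trace monoid $\mathcal M$ is generated by $\Sigma$, with relations $ab=ba$ for independent $a,b$.

For $S\subseteq\Sigma$, let $\langle S\rangle$ be the submonoid generated by $S$. Let $S^\perp$ be the set of letters independent of every letter of $S$, and put $\partial S=\Sigma\setminus(S\cup S^\perp)$. A nonempty set $S$ is *connected* if it is connected for the dependence relation. A *clique* is a set of pairwise independent letters, identified with their product.

We write $\partial\mathcal M$ for the space of infinite traces, $\le$ for the prefix order, and $\uparrow x=\{\xi\in\partial\mathcal M:x\le\xi\}$.

A *weighted concurrent system* is a partial right action of $\mathcal M$ on a nonempty set $X$ of states, together with weights $\lambda_\alpha(x)\ge0$. The weight $\lambda_\alpha(x)$ is positive exactly when $\alpha\cdot x$ is defined, and in that case $\lambda_\alpha(xy)=\lambda_\alpha(x)\lambda_{\alpha\cdot x}(y)$. The unweighted case is $\lambda\in\{0,1\}$. The set $X$ is finite except in Theorem E.

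A *uniform measure with parameter $t>0$* is a family $(\nu_\alpha)_{\alpha\in X}$ of probability measures on $\partial\mathcal M$ such that, for some $u:X\to(0,\infty)$,
$$\nu_\alpha(\uparrow x)=t^{|x|}\lambda_\alpha(x)\frac{u(\alpha\cdot x)}{u(\alpha)}.\tag{1}$$
The right side is $0$ when $\alpha\cdot x$ is undefined. This is the notion of [1, 2], since every positive cocycle has the form $u(\beta)/u(\alpha)$.

A system is *accessible* if every state leads to every state. It is *irreducible* if moreover $\Sigma$ is connected and every letter is enabled at some state. In [1], "irreducible" means accessible.

### 1.2 Previous results

* Abbes [1] proved that an accessible unweighted system with an enabled letter has a uniform measure. Its parameter is the smallest positive root of the determinant of the Möbius matrix. He conjectured that the measure is unique, and that the Möbius matrix has a one-dimensional kernel at this root.
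* Abbes, Mairesse and Chen [2] proved uniqueness for irreducible systems.
* Abbes and Jugé [3] proved existence, uniqueness and the kernel statement for irreducible weighted systems. This is the strongest previous result on the problem that I know of.

The cone in Theorem C below has been described in two extreme cases. For free monoids this is the Frobenius–Victory theory of one reducible matrix [8, 9]. For free commutative monoids it was done by Christensen [7], in the setting of higher-rank graphs. For general trace monoids, Afsar, Larsen and Neshveyev [6] reduced the classification of gauge-invariant KMS states to inequalities of the kind that define the cone. Theorem C solves these inequalities for nonnegative matrices.

### 1.3 New results

A *representation* is a family $(A_a)_{a\in\Sigma}$ of nonnegative $X\times X$ matrices with $A_aA_b=A_bA_a$ for independent $a,b$. It extends multiplicatively to matrices $A_x$, $x\in\mathcal M$. A weighted system gives the representation $A_a(\alpha,\beta)=\lambda_\alpha(a)\mathbf 1_{\{\alpha\cdot a=\beta\}}$. Put
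$$M_S(t)=\sum_{c\subseteq S\text{ clique}}(-t)^{|c|}A_c,\qquad G_S(t)=\sum_{x\in\langle S\rangle}t^{|x|}A_x .$$
The *Möbius matrix* is $M=M_\Sigma$, and $G=G_\Sigma$. We write $N[D]$ for a principal submatrix of $N$, and $e_\beta$ for a basis column vector.

Draw an edge $\alpha\xrightarrow{a}\beta$ when $A_a(\alpha,\beta)>0$. An *$S$-path* is a path, possibly empty, with labels in $S$. An *$S$-class* is a strongly connected component for $S$-paths.

**Definition.** A *block* is a pair $(K,D)$ such that $K\subseteq\Sigma$ is connected, $D$ is a $K$-class, and every letter of $K$ labels an edge inside $D$.

* Its *radius* $r(K,D)$ is the smallest positive root of $\det M_K(t)[D]$.
* Its *period* $d(K,D)$ is the gcd of the lengths of the closed $K$-paths in $D$.
* An *exit* is an edge $\alpha\xrightarrow{b}\beta$ with $\alpha\in D$ such that either $b\in\partial K$, or $b\in K$ and $\beta\notin D$.

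Different blocks may share states. An edge labelled in $K^\perp$ is never an exit, even when it leaves $D$.

Let $t_0$ be the least radius of a block, with $t_0=\infty$ if there is no block. We shall see that $t_0$ is the radius of convergence of $G$. Blocks of radius $t_0$ are *basic*. Merging the state sets of overlapping basic blocks gives the *basic clusters*.

**Theorem A.** *Consider any finite weighted concurrent system whose graph is connected as an undirected graph. (Otherwise, treat each component separately.)*

1. *A uniform measure exists if and only if no basic block has an exit and every state leads to a basic block. Its parameter is necessarily $t_0$.*
2. *Suppose this condition holds. Choose states $\beta_1,\dots,\beta_m$, one in each basic cluster, and let $k_i$ be the number of basic blocks containing $\beta_i$. Then the limits*
$$u_i=\lim_{t\uparrow t_0}(1-t/t_0)^{k_i}M(t)^{-1}e_{\beta_i}$$
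*exist. Through (1) with $u=\sum c_iu_i$, the uniform measures correspond bijectively to the probability vectors $(c_1,\dots,c_m)$ such that every terminal $\Sigma$-class contains some $\beta_i$ with $c_i>0$.*
3. *When it exists, the uniform measure is unique if and only if there is exactly one basic cluster.*

The next statement determines exactly when the two conjectures of [1] hold under the hypothesis of that paper.

**Corollary B.** *Let the system be accessible, with at least one edge. Let $\Sigma'$ be the set of letters that label an edge. Let $J$ be the union of the connected components $K$ of $\Sigma'$ for which $G_K$ has radius of convergence $t_0$.*

*The uniform measures are parametrised by a closed simplex with one vertex for each $J$-class. In particular, uniqueness holds if and only if $X$ is a single $J$-class. Moreover,*
$$\dim\ker M(t_0)=\dim\operatorname{span}\{\mathbf 1_D:(K,D)\text{ basic}\}.$$

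Both results come from a theorem about arbitrary representations. Define
$$\mathcal V=\{u\in\mathbb R^X:M_S(1)u\ge0\text{ for all }S\subseteq\Sigma\},\qquad \mathcal V_0=\{u\in\mathcal V:M(1)u=0\}.$$
Call a block *critical* if its radius is $1$. Call a state *forbidden* if it is reachable from a block of radius less than $1$, or from the endpoint of an exit of a critical block. Let $X^+$ be the set of the other states.

Let $k(\beta)$ be the number of critical blocks containing $\beta$. The *clusters* are the classes of the equivalence relation on $X^+$ generated by lying in a common critical block. Thus a state of $X^+$ with $k(\beta)=0$ is a cluster by itself.

**Theorem C.** *For every representation and every $\beta\in X^+$, the column $G(t)e_\beta$ converges for $0\le t<1$, and the limit*
$$u^\beta=\lim_{t\uparrow1}(1-t)^{k(\beta)}G(t)e_\beta$$
*exists. Its support is the set of states leading to $\beta$. States in the same cluster give proportional vectors.*

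*Choosing one state in each cluster gives linearly independent vectors that generate the cone $\mathcal V$. Those with $k(\beta)\ge1$ generate $\mathcal V_0$.*

**Theorem D.** *For every representation with $t_0<\infty$,*
$$\det M(t)=\psi(t)\prod_{(K,D)\text{ basic}}\bigl(1-(t/t_0)^{d(K,D)}\bigr),$$
*where the polynomial $\psi$ has no zero in $|t|\le t_0$. In particular, the multiplicity of $t_0$ is the number of basic blocks.*

This extends the known description of the smallest root of the Möbius polynomial of a trace monoid [10, 11].

Finally, let $X$ be countably infinite, as for an unbounded Petri net. If the system is accessible, all entries of $G$ have the same radius of convergence $R\in[0,\infty)$.

**Theorem E.** *An accessible weighted system with countably infinite state set has a uniform measure with parameter $t>0$ if and only if $t\le R$. If the system is irreducible and $G(R)(\alpha,\alpha)=\infty$ for some $\alpha$, then the uniform measure with parameter $R$ is unique.*

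For free monoids, Theorem E belongs to the theory of Vere-Jones and Pruitt [12, Ch. 6].

### 1.4 Two examples

**Failure of the conjectures.** Let $a,b$ be dependent, and let $c$ be independent of both. On $X=\mathbb Z/n$, let $a$ and $b$ act trivially and put $\alpha\cdot c=\alpha+1$. This unweighted system is accessible. Its basic blocks are the $n$ pairs $(\{a,b\},\{\alpha\})$, of radius $1/2$, and $M(1/2)=0$.

Every positive $u$ with $u(\alpha+1)\le2u(\alpha)$ gives a uniform measure. Under $\nu_\alpha$, one takes a fair coin sequence in $a,b$ and an independent number $N$ of letters $c$, with $\Pr(N\ge j)=2^{-j}u(\alpha+j)/u(\alpha)$.

**Existence depends on independence.** Let $X=\{0,1\}$. Let dependent letters $a,b$ loop at both states. Let $c$ be independent of $b$ and label only the edge $0\to1$.

If $a$ and $c$ are independent, then for each $p\in(0,1]$ there is one uniform measure with $\nu_0(\uparrow c)=p$. If they are dependent, the graph, the blocks and the radii are unchanged. But the $c$-edge is now an exit, and there is no uniform measure.

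### 1.5 Methods and credit

We factor traces into Viennot's pyramids [5] along a fixed letter, as Abbes and Jugé do in [4]. Lemma 1 is a version of the linking executions of [2]. Lemma 3 is the matrix form of the construction in [1]. Lemma 4 extends to matrices the spectral property and the kernel theorem of [2, 3].

The main new steps are Proposition 5 and Section 5, which control how different blocks interact. We use the classical Perron–Frobenius theorem and basic Markov chain theory freely [12].

## 2. Preliminaries

We view a trace as a heap [5]. The occurrences of letters are partially ordered by the transitive closure of the relation "occurs earlier and has a dependent label". Prefixes are the downward closed subsets. Trace monoids are cancellative. We write $|x|_a$ for the number of occurrences of $a$ in $x$.

Nonnegative series are evaluated in $[0,\infty]$, with $0\cdot\infty=0$. By Pringsheim's theorem, a rational series with nonnegative coefficients and finite radius $r$ has a pole at $r$. In particular, if such a series converges at $1$, its radius exceeds $1$.

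**Inversion.** The cliques that are prefixes of $x$ are the subsets of the set $\min x$ of labels of its minimal elements. Inclusion–exclusion gives
$$M_S(t)G(t)=\sum_{x:\ S\cap\min x=\emptyset}t^{|x|}A_x.\tag{2}$$
The same argument in $\langle S\rangle$ gives $M_SG_S=\mathrm{Id}$, so $G_S$ is rational. Comparing the coefficients of each clique also gives
$$M_S(t)=\sum_{T\subseteq S}t^{|T|}(1-t)^{|S\setminus T|}M_T(1).\tag{3}$$

**Removing a suffix.** For $J\subseteq S$, let $Q_{S,J}(t)$ be the sum of $t^{|x|}A_x$ over the traces $x\in\langle S\rangle$ with no maximal element labelled in $J$. It decreases as $J$ grows. We have $Q_{S,\emptyset}=G_S$ and $Q_{S,S}=\mathrm{Id}$.

Every trace in $\langle S\rangle$ factors uniquely as such an $x$ times an element of $\langle J\rangle$. Indeed, $x$ must be the downward closure of the elements labelled outside $J$. Hence
$$G_S=Q_{S,J}\,G_J.\tag{4}$$

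**Pyramids.** An *$a$-tower* is a trace with a greatest element, labelled $a$. An *$a$-pyramid* is an $a$-tower containing exactly one $a$. A product of $a$-towers is an $a$-tower, and the set of letters of a tower is connected.

A trace with $n$ occurrences of $a$ factors uniquely as $p_1\cdots p_ny$, where the $p_i$ are $a$-pyramids and $|y|_a=0$. Here $p_1\cdots p_i$ is the downward closure of the $i$-th $a$.

For $a\in S$, let $P_{S,a}(t)$ be the sum of $t^{|p|}A_p$ over the $a$-pyramids $p\in\langle S\rangle$. For $n\geq1$, the power $P_{S,a}^n$ is then the sum over the $a$-towers in $\langle S\rangle$ with $n$ occurrences of $a$. With $T=S\setminus\{a\}$,
$$G_S=\sum_{n\ge0}P_{S,a}^nG_T,\qquad \mathrm{Id}-P_{S,a}=G_TM_S,\qquad P_{S,a}=Q_{T,\,T\cap\{a\}^\perp}\cdot tA_a.\tag{5}$$
The second identity follows from the first. The third holds because $xa$ is a tower exactly when every maximal element of $x$ has a label dependent on $a$.

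Let $K$ be connected and $a\in K\cup\partial K$. A *$(K,a)$-linking word* is a word $w_1\cdots w_{|K|}a$ in which each $w_i$ is a word over $K$ containing every letter of $K$.

**Lemma 1.** *A $(K,a)$-linking word factors in $\mathcal M$ as $qz$, where $xq$ is an $a$-tower for every $x\in\langle K\rangle$.*

*Proof.* Let $q$ be the downward closure of the final $a$. Consider an occurrence of a letter $b$ in $x$. Choose letters $b=b_0,b_1,\dots,b_{|K|}$ in $K$, with repetitions allowed, such that consecutive letters are dependent and $b_{|K|}$ is dependent on $a$. Picking an occurrence of $b_i$ in each $w_i$ gives an increasing chain from the given occurrence to the final $a$. So the downward closure of that $a$ in $xqz$ is $xq$. ∎

**Restriction to a class.** A $K$-path between two states of a $K$-class $D$ stays in $D$. Hence the matrices $A_a[D]$, $a\in K$, form a representation of $\langle K\rangle$. Its series are $M_S[D]$, $G_S[D]$ and $P_{S,a}[D]$, for $S\subseteq K$.

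Suppose that $(K,D)$ is a block. By prefixing and appending fixed paths, we see that all entries of $G_K[D]$ have the same radius of convergence. This radius is finite because $D$ contains a cycle. By inversion and Pringsheim's theorem, it equals $r(K,D)$, and every entry of $G_K[D]$ has a pole there.

**Restriction to an initial set.** Call $U\subseteq X$ *initial* if it contains every state leading to $U$. Then the subspace $\mathbb R^U$ is invariant under every $A_a$, so we obtain a representation on $U$. Its cone is $\mathcal V\cap\mathbb R^U$. Its blocks are the blocks that meet $U$, and these are contained in $U$. The columns of its series are the original columns indexed by $U$.

If $u\in\mathcal V$, then $u\ge0$ and $A_au\le u$, by taking $S=\emptyset$ and $S=\{a\}$. So the support of $u$ is initial. The set $X^+$ is also initial.

**Scaling.** Multiplying every $A_a$ by $s>0$ divides every radius by $s$.

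## 3. Positive vectors and single blocks

**Lemma 2.** *Let $u\in\mathcal V$ be strictly positive. Then every $G_S(t)$ converges for $0\le t<1$. For $a\in S$, the matrix $P=P_{S,a}(1)$ is finite, $Pu\le u$, and*
$$A_y(u-Pu)\le u-P^{|y|_a+1}u\qquad(y\in\langle S\rangle).\tag{6}$$

*Proof.* For $0\le t<1$ put $h_t=M_S(t)u$. By (3), $h_t\ge(1-t)^{|S|}u$. When $t$ is also below the radius of $G_S$, we get
$$u=G_S(t)h_t\ge(1-t)^{|S|}G_S(t)u.$$
If that radius were less than $1$, this bound would contradict Pringsheim's theorem.

By (5), for $t<1$,
$$u-P_{S,a}(t)^nu=\sum_{x\in\langle S\rangle,\ |x|_a<n}t^{|x|}A_xh_t\ \ge0.$$
Taking $n=1$ and $t\uparrow1$ gives $Pu\le u$, so $P$ is finite. The sum for $n=1$, multiplied on the left by $t^{|y|}A_y$, is a subsum of the sum for $n=|y|_a+1$. Letting $t\uparrow1$ gives (6). ∎

**Lemma 3.** *If $X$ is strongly connected and $G$ has radius $1$, then $\mathcal V_0$ contains a strictly positive vector.*

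*Proof.* Let $u$ be a limit point of $G(t)\mathbf 1/\|G(t)\mathbf 1\|$ as $t\uparrow1$. By (2), $u\in\mathcal V$. Since $\|G(t)\mathbf 1\|\to\infty$, we have $M(1)u=0$. The support of $u$ is nonempty and initial, so it is $X$. ∎

**Lemma 4.** *Suppose that $(\Sigma,X)$ is a critical block. Fix $a\in\Sigma$ and put $P=P_{\Sigma,a}(1)$.*

1. *$G_{\Sigma\setminus\{a\}}$ has radius greater than $1$.*
2. *$P$ is conjugate, by a positive diagonal matrix, to a stochastic matrix with exactly one closed class.*
3. *$0$ is an algebraically simple eigenvalue of $M(1)$.*

*Proof.* Take $u$ from Lemma 3. By Lemma 2, $P$ is finite. From any state $\beta$ there is a path labelled by a $(\Sigma,a)$-linking word. Let $q$ be given by Lemma 1, and choose $\delta$ with $A_q(\beta,\delta)>0$.

(1) Lemma 1 and cancellativity give $G_{\Sigma\setminus\{a\}}(1)A_q\le P^{|q|_a}$. So column $\beta$ of $G_{\Sigma\setminus\{a\}}(1)$ is finite. This holds for every $\beta$, so the radius exceeds $1$.

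(2) By (1) and (5), $Pu=u$. So $P$ is diagonally conjugate to a stochastic matrix. Let $E$ be a closed class of $P$, and let $x$ label a path from some $\gamma\in E$ to $\beta$. Both $xq$ and $q$ are towers. Hence $\delta$ is reachable in the graph of $P$ from both $\gamma$ and $\beta$. The first fact gives $\delta\in E$, and the second shows that $\beta$ leads to $E$ in this graph. As $\beta$ is arbitrary, $E$ is the only closed class.

(3) We have $M(1)=M_{\Sigma\setminus\{a\}}(1)(\mathrm{Id}-P)$, and the first factor is invertible. So $\ker M(1)=\mathbb Ru$ by (2). Lemma 3, applied to the transposed matrices, gives a positive row vector $\ell$ with $\ell M(1)=0$. Since $\ell u>0$, the vector $u$ is not in the range of $M(1)$. ∎

## 4. The obstruction

**Proposition 5.** *Every $u\in\mathcal V$ vanishes on the forbidden states.*

*Proof.* The support of $u$ is initial. If it contained a forbidden state, it would contain a block of radius less than $1$, or a critical block together with one of its exits. We may therefore restrict to the support, assume $u>0$, and show that neither occurs.

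Lemma 2 excludes radii less than $1$. Let $(K,D)$ be critical.

*There is no exit labelled in $\partial K$.* Suppose $\alpha\xrightarrow{b}\beta$ with $\alpha\in D$ and $b\in\partial K$. Precede this edge by $|K|$ closed $K$-paths at $\alpha$, each using every letter of $K$. The resulting path is labelled by a $(K,b)$-linking word $qz$, in which $b$ occurs once. By Lemma 1,
$$G_K(1)A_{qz}\le P_{\Sigma,b}(1)A_z.$$
The right side is finite by Lemma 2. The $(\alpha,\beta)$ entry of the left side is infinite, because $G_K(1)(\alpha,\alpha)=\infty$. This is a contradiction.

*There is no exit labelled in $K$.* Let $Z$ be the set of states reachable from $D$ by $K$-paths. We must show that $Z=D$.

Fix $a\in K$ and put $P=P_{K,a}(1)$. By Lemma 4, $P[D]$ has a class $E_a$ of spectral radius $1$. Multiply the inequality $Pu\le u$, restricted to $E_a$, by a positive left Perron vector of $P[E_a]$. Since $u>0$, we find that $E_a$ is closed for the whole matrix $P$, and that $Pu=u$ on $E_a$. Hence $P^nu=u$ on $E_a$ for all $n$.

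Every $\delta\in Z$ is reached from some $\gamma\in E_a$ by a trace $y\in\langle K\rangle$. Evaluating (6) at $\gamma$ gives $(Pu)(\delta)=u(\delta)>0$. So some $K$-path starting at $\delta$ uses $a$.

This holds for all $a\in K$ and all $\delta\in Z$. Consequently, from any $\beta\in Z$ there is a $K$-path labelled by a $(K,a)$-linking word $qz$. Choose $\delta$ with $A_q(\beta,\delta)>0$, and let $x$ label a $K$-path from $E_a$ to $\beta$. Since $xq$ is an $a$-tower and $E_a$ is closed for $P$, we get $\delta\in E_a\subseteq D$. So a $K$-path leads from $\beta$ back to $D$, and $\beta\in D$. ∎

## 5. The extreme vectors: proof of Theorem C

By Proposition 5 we may restrict to $X^+$. Throughout this section we therefore assume:

> **(F)** Every block has radius at least $1$, and no critical block has an exit.

Let $\mathcal J(\beta)$ be the set of alphabets $K$ of the critical blocks containing $\beta$, and let $J(\beta)$ be their union. A block is determined by its alphabet and one of its states, so $k(\beta)=|\mathcal J(\beta)|$.

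### 5.1 Critical alphabets persist

**Lemma 6.**

1. *If $\alpha$ leads to $\beta$, then $\mathcal J(\alpha)\subseteq\mathcal J(\beta)$.*
2. *If $K\in\mathcal J(\alpha)$, every path from $\alpha$ has all its labels in $K\cup K^\perp$.*
3. *Distinct $K,K'\in\mathcal J(\alpha)$ satisfy $K'\subseteq K^\perp$.*

*Proof.* Let $(K,D)$ be critical, and let $\alpha\xrightarrow{b}\beta$ be an edge with $\alpha\in D$. By (F), $b\in K\cup K^\perp$. We show that $K\in\mathcal J(\beta)$. Then (1) and (2) follow by induction along a path.

If $b\in K$, then $\beta\in D$ by (F). Suppose that $b\in K^\perp$. Let $Y$ be the set of endpoints of the $b$-edges starting in $D$. Among the $K$-classes that meet $Y$ and have a $K$-path to $\beta$, choose a class $D'$ that is not reachable by a $K$-path from any other. Pick an edge $\alpha'\xrightarrow{b}\beta'$ with $\alpha'\in D$ and $\beta'\in D'$.

For $x\in\langle K\rangle$, commutation and the choice of $D'$ give
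$$A_x(\alpha',\alpha')A_b(\alpha',\beta')\le(A_bA_x)(\alpha',\beta')=\sum_{\delta\in D'}A_b(\alpha',\delta)A_x(\delta,\beta').$$
First let $x$ label a closed path at $\alpha'$ that uses every letter of $K$. The inequality shows that $(K,D')$ is a block. Next sum over all $x$. This shows that $G_K(1)[D']$ has an infinite entry, so $r(K,D')\le1$. By (F), the block $(K,D')$ is critical and has no exit. Hence $\beta\in D'$.

For (3), part (2) gives $K'\subseteq K\cup K^\perp$. Since $K'$ is connected, $K'\subseteq K$ or $K'\subseteq K^\perp$. In the first case, exchanging the roles of $K$ and $K'$ gives $K=K'$. ∎

A cluster lies in one $\Sigma$-class, so $\mathcal J$ is constant on it. Together with (F), this shows that every $J(\beta)$-path from $\beta$ stays in the cluster of $\beta$.

### 5.2 Critical blocks account for all divergence

For $S\subseteq\Sigma$, let $J_S(\beta)$ be the union of those $K\in\mathcal J(\beta)$ that are contained in $S$.

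**Lemma 7.** *For every $S\subseteq\Sigma$ the following hold.*

1. *For $a\in S$, the matrix $P_{S,a}(1)$ is finite. Each of its classes of spectral radius at least $1$ lies in a critical block $(K,D)$ with $a\in K\subseteq S$.*
2. *For every state $\beta$, the column $Q_{S,J_S(\beta)}(1)e_\beta$ is finite.*

*Proof.* We use induction on $|S|$. The case $S=\emptyset$ is trivial. All series are evaluated at $1$.

(1) Put $T=S\setminus\{a\}$ and $P=P_{S,a}$. Suppose that an $a$-edge starts at $\gamma$. Any $K\in\mathcal J(\gamma)$ contained in $T$ omits $a$, so $a\in K^\perp$ by (F). Thus $J_T(\gamma)\subseteq T\cap\{a\}^\perp$, and by induction
$$Q_{T,\,T\cap\{a\}^\perp}\,e_\gamma\le Q_{T,J_T(\gamma)}\,e_\gamma<\infty.$$
These are the only columns that contribute to the last identity in (5). So $P$ is finite.

Let $E$ be a class of $P$ of spectral radius at least $1$. Let $K$ be the set of letters occurring in the pyramids that contribute to $P[E]$. It is a union of connected sets containing $a$, so it is connected and $a\in K\subseteq S$. The set $E$ lies in one $K$-class $D$. The paths labelled by these pyramids between states of $E$ lie in $D$, so $(K,D)$ is a block. For $\alpha\in E$,
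$$G_K(\alpha,\alpha)\ge\sum_nP[E]^n(\alpha,\alpha)=\infty.$$
By (F), the block is critical.

(2) Put $J=J_S(\beta)$. If $J=S$, then $Q_{S,J}=\mathrm{Id}$. Otherwise choose $a\in S\setminus J$, and define $T$ and $P$ as above. Then $J_T(\beta)=J$.

In a factorisation $x=p_1\cdots p_ny$, every maximal element of $y$ is maximal in $x$. Hence
$$Q_{S,J}\,e_\beta\le\sum_{n\ge0}P^n\,Q_{T,J}\,e_\beta.\tag{7}$$
The vector $Q_{T,J}e_\beta$ is finite by induction. It is supported on the initial set $U$ of states leading to $\beta$.

Suppose that $P[U]$ has spectral radius at least $1$. By (1), $U$ meets a critical block $(K,D)$ with $a\in K\subseteq S$. Lemma 6 gives $K\in\mathcal J(\beta)$, so $a\in J$, a contradiction. Thus the spectral radius is less than $1$, and the series (7) converges. ∎

### 5.3 The limits

**Lemma 8.** *The column $G(t)e_\beta$ converges for $t<1$. The limit $u^\beta$ exists, lies in $\mathcal V$, and satisfies $u^\beta(\beta)>0$. States in the same cluster give proportional limits.*

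*Proof.* Restrict to the initial set of states leading to $\beta$. This preserves (F) and the cluster of $\beta$. Write $\mathcal J(\beta)=\{K_1,\dots,K_k\}$ and $J=J(\beta)$.

By Lemma 6, every critical alphabet is now one of the $K_i$, and these are mutually independent. In particular $J(\gamma)\subseteq J$ for every $\gamma$. So $Q_{\Sigma,J}(1)$ is finite by Lemma 7(2). By (4),
$$G(t)=Q_{\Sigma,J}(t)\,G_{K_1}(t)\cdots G_{K_k}(t),\tag{8}$$
and the factors $G_{K_i}(t)$ commute with one another.

Fix $K=K_i$ and $a\in K$. No critical alphabet is contained in $K\setminus\{a\}$. So $G_{K\setminus\{a\}}(1)$ is finite by Lemma 7(2).

Put $P=P_{K,a}(1)$. Let $(K,D_1),\dots,(K,D_s)$ be the critical blocks with alphabet $K$, and let $Y$ be the set of states outside them. We know the following.

* Each $D_j$ is closed under $K$-paths, by (F).
* Each $P[D_j]$ is diagonally conjugate to a stochastic matrix with one closed class, by Lemma 4.
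* $P$ is finite and $P[Y]$ has spectral radius less than $1$, by Lemma 7(1).

It follows that the powers of $P$ are bounded. It also follows that the $P$-fixed vectors vanishing on all the $D_l$ except a given $D_j$ form a line.

Since $P_{K,a}(t)\le tP$ for $0\le t\le1$, identity (5) gives $G_K(t)=O((1-t)^{-1})$. By rationality, the limit
$$R_K=\lim_{t\uparrow1}(1-t)G_K(t)$$
exists. From $(\mathrm{Id}-P_{K,a}(t))G_K(t)=G_{K\setminus\{a\}}(t)$ we obtain $PR_K=R_K$.

Let $\gamma\in D_j$. The column $R_Ke_\gamma$ vanishes on each $D_l$ with $l\ne j$, because $D_l$ is closed under $K$-paths. Also $R_K(\gamma,\gamma)>0$, because $G_K(\gamma,\gamma)$ has a pole at $1$. So the columns $R_Ke_\gamma$, $\gamma\in D_j$, are positive multiples of one another.

By (8), $G(t)$ converges for $t<1$. For every $\gamma$ in the cluster of $\beta$ we have $k(\gamma)=k$, and
$$u^\gamma=Q_{\Sigma,J}(1)\,R_{K_1}\cdots R_{K_k}\,e_\gamma .$$
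Hence $u^\beta(\beta)\ge\prod_iR_{K_i}(\beta,\beta)>0$. Passing to the limit in (2) gives $u^\beta\in\mathcal V$.

Finally, suppose that two states $\gamma,\gamma'$ of the cluster lie in a common critical block with alphabet $K_i$. The matrices $R_{K_j}$ commute, so we may place $R_{K_i}$ last in the product. This shows that $u^\gamma$ and $u^{\gamma'}$ are proportional. ∎

### 5.4 End of the proof of Theorem C

*Support.* The support of $u^\beta$ is initial and contains $\beta$. It contains only states that lead to $\beta$.

*Generation.* Let $u\in\mathcal V$. By (3), $M(t)u\ge0$ for $0\le t<1$. Thus
$$u=G(t)M(t)u=\sum_\beta c_\beta(t)\,(1-t)^{k(\beta)}G(t)e_\beta,\qquad c_\beta(t)\ge0.$$
Evaluating at $\beta$ and using $u^\beta(\beta)>0$, we see that $c_\beta(t)$ stays bounded as $t\uparrow1$. Along a subsequence we obtain $u=\sum_\beta c_\beta u^\beta$ with $c_\beta\ge0$.

*Independence.* Fix $\beta$ and put $J=J(\beta)$. By Lemma 6(2), a trace labelling a path from $\beta$ lies in the direct product $\langle J\rangle\times\langle J^\perp\rangle$. It has no minimal element labelled in $J^\perp$ if and only if it lies in $\langle J\rangle$. So by (2), row $\beta$ of $M_{J^\perp}(t)G(t)$ equals row $\beta$ of $G_J(t)$.

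The linear form $\varphi_\beta(v)=(M_{J^\perp}(1)v)(\beta)$ therefore satisfies
$$\varphi_\beta(u^\gamma)=\lim_{t\uparrow1}(1-t)^{k(\gamma)}G_J(t)(\beta,\gamma).$$
This is zero when $\gamma$ is outside the cluster of $\beta$, since $J$-paths from $\beta$ stay in that cluster. For $\gamma=\beta$ it is at least $\prod_iR_{K_i}(\beta,\beta)>0$. So representatives of the distinct clusters give linearly independent vectors.

*The cone $\mathcal V_0$.* We have $M(1)u^\beta=\lim_{t\uparrow1}(1-t)^{k(\beta)}e_\beta$. This is $e_\beta$ if $k(\beta)=0$, and $0$ otherwise. The last assertion follows. ∎

## 6. Uniform measures

The radius of convergence of $G$ is clearly at most $t_0$. For $s<t_0$, Theorem C applied to $(sA_a)$ shows that $G(s)$ is finite, since all blocks then have radius greater than $1$. So the radius equals $t_0$.

We use the following result of Abbes [1, §§4.2–4.3]. It is stated there for total actions. A partial action reduces to that case by adjoining a sink state carrying any Bernoulli measure.

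> **Möbius criterion.** Let $f$ be a system of weights as in §1.1. For each clique $c$ put $h_\alpha(c)=\sum_{c'\supseteq c}(-1)^{|c'|-|c|}f_\alpha(c')$, the sum being over cliques. There are probability measures $\nu_\alpha$ on $\partial\mathcal M$ with $\nu_\alpha(\uparrow x)=f_\alpha(x)$ if and only if $h_\alpha(\emptyset)=0$ and $h_\alpha(c)\ge0$ for all $\alpha$ and $c$. These measures are unique.

**Proof of Theorem A.** Fix a candidate parameter and scale the weights so that it equals $1$. For $u>0$ put $f_\alpha(x)=(A_xu)(\alpha)/u(\alpha)$, which is the right side of (1). Direct expansion gives
$$u(\alpha)h_\alpha(c)=\bigl(A_cM_{c^\perp}(1)u\bigr)(\alpha),\qquad u(\alpha)\sum_{c:\ c\cap S=\emptyset}h_\alpha(c)=\bigl(M_S(1)u\bigr)(\alpha).$$
By the criterion, $u$ defines a uniform measure with parameter $1$ if and only if $u\in\mathcal V_0$.

By Theorem C, $\mathcal V_0$ contains a strictly positive vector if and only if $X^+=X$ and every state leads to a critical block. Equivalently, the least radius is $1$, no basic block has an exit, and every state leads to a basic block. This proves (1).

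In that case, $\mathcal V_0$ is generated by the linearly independent vectors $u_1,\dots,u_m$. By the description of their supports, $\sum c_iu_i$ is strictly positive exactly when every terminal class contains some $\beta_i$ with $c_i>0$. The measures determine $u(\alpha\cdot a)/u(\alpha)$ along every edge, so they determine $u$ up to a scalar. This proves (2).

Every strictly positive probability vector satisfies the condition in (2), so (3) follows. ∎

**Proof of Corollary B.** There is a cycle, so $t_0<\infty$. Scale so that $t_0=1$. Lemma 3 gives a strictly positive $u\in\mathcal V_0$, so (F) holds by Proposition 5.

By Lemma 6, $\mathcal J(\beta)$ is a set $\mathcal J$ independent of $\beta$, and its members are connected components of $\Sigma'$. For each of them, $G_K$ has radius $1$. Conversely, if $G_K$ has radius $1$ for a component $K$, then $K$ contains a critical alphabet, so $K\in\mathcal J$. Hence $J=J(\beta)$ for every $\beta$, and the clusters are the $J$-classes. Since $X$ is the only terminal class, Theorem A gives the whole closed simplex.

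For the kernel, write $M(1)$ as the product of the commuting matrices $M_K(1)$ over the components $K$ of $\Sigma'$. The factors with $K\notin\mathcal J$ are invertible.

For $K\in\mathcal J$, the matrix $M_K(1)$ is block diagonal along the critical blocks $(K,D)$. On each $D$ we have $u|_D=G_K(t)[D]\,(M_K(t)u)|_D$ with $M_K(t)u\ge0$. All entries of $G_K(t)[D]$ tend to infinity as $t\uparrow1$, so $M_K(1)u=0$. By Lemma 4(3), $0$ is a semisimple eigenvalue of $M_K(1)$, and its kernel is spanned by the vectors $u\mathbf 1_D$.

For commuting matrices with $0$ as a semisimple eigenvalue, the kernel of the product is the sum of the kernels. Since $u>0$, the dimension formula follows. ∎

## 7. The roots of smallest modulus

**Lemma 9.** *Let $(K,D)$ be a block of radius $r$ and period $d$. The zeros of $\det M_K(t)[D]$ in $|t|\le r$ are the numbers $r\omega$ with $\omega^d=1$. They are all simple.*

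*Proof.* We may assume that $(K,D)=(\Sigma,X)$ and $r=1$. By inversion, there is no zero in $|t|<1$.

Fix $a\in\Sigma$ and write $P(t)=P_{\Sigma,a}(t)$. By (5) and Lemma 4(1), $P(t)$ converges on a disc of radius greater than $1$. Also, $\det M(t)$ and $\det(\mathrm{Id}-P(t))$ have the same zeros in $|t|\le1$, counted with multiplicity.

Let $E$ be the closed class of $P(1)$. The matrix $P(t)$ is block triangular along $E$ and $X\setminus E$. For $|t|\le1$ we have $|P(t)|\le P(1)$ entrywise, and $P(1)[X\setminus E]$ has spectral radius less than $1$. So it suffices to study $\det(\mathrm{Id}-N(t))$, where $N(t)=P(t)[E]$.

This function vanishes at $1$. Its derivative there is $-\operatorname{tr}\bigl(\operatorname{adj}(\mathrm{Id}-N(1))\,N'(1)\bigr)$. The adjugate is entrywise positive by the Perron–Frobenius theorem, and $N'(1)$ is nonnegative and nonzero. So $1$ is a simple zero.

There is a function $X\to\mathbb Z/d$ that increases by $1$ along every edge. Hence, if $\omega^d=1$, the matrix $M(\omega t)$ is diagonally conjugate to $M(t)$. So each such $\omega$ is a simple zero.

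Conversely, let $\omega$ be a zero with $|\omega|=1$. Then $|N(\omega)|\le N(1)$, and $N(\omega)$ has the eigenvalue $1$, which is the spectral radius of the irreducible matrix $N(1)$. By Wielandt's equality case in the Perron–Frobenius theorem, $N(\omega)$ is diagonally conjugate to $N(1)$. Fix $\gamma\in E$. Then $P(\omega)^n(\gamma,\gamma)=P(1)^n(\gamma,\gamma)$ for all $n$. Therefore $\omega^{|p|}=1$ for every $a$-tower $p$ with $A_p(\gamma,\gamma)>0$.

Apply Lemma 1 to a linking path from $\gamma$. This gives a tower $q$ labelling a path from $\gamma$ to some $\delta\in E$. Choose a tower $q'$ labelling a path from $\delta$ back to $\gamma$. If $x$ labels any closed path at $\gamma$, then $qq'$ and $xqq'$ are both towers labelling closed paths at $\gamma$. Hence $\omega^{|x|}=1$. It follows that $\omega^d=1$. ∎

**Proof of Theorem D.** For $K\subseteq\Sigma$ define the rational function
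$$\eta_K=\prod_{S\subseteq K}(\det M_S)^{(-1)^{|K\setminus S|}}.$$
Möbius inversion gives $\det M=\prod_{K\subseteq\Sigma}\eta_K$, with $\eta_\emptyset=1$.

If $K$ splits into two nonempty mutually independent parts $K'$ and $K''$, then $M_S=M_{S\cap K'}M_{S\cap K''}$ for all $S\subseteq K$. The exponents cancel, so $\eta_K=1$.

Let $K$ be connected. All the matrices $M_S$ with $S\subseteq K$ are block triangular along the $K$-classes. So $\eta_K=\prod_D\eta_{K,D}$ over these classes, where
$$\eta_{K,D}=\prod_{S\subseteq K}(\det M_S[D])^{(-1)^{|K\setminus S|}}.$$
If some $a\in K$ labels no edge in $D$, then $M_S[D]=M_{S\setminus\{a\}}[D]$ for all $S\subseteq K$, and $\eta_{K,D}=1$. Thus
$$\det M=\prod_{(K,D)\text{ block}}\eta_{K,D}.$$

For a block of radius $r$, Lemma 4(1) shows that $\det M_S[D]$ has no zero in $|t|\le r$ when $S\subsetneq K$. So $\eta_{K,D}$ has no pole in this disc, and its zeros there are those given by Lemma 9. Only the basic blocks contribute zeros in $|t|\le t_0$, and the theorem follows. ∎

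## 8. Infinite state sets: proof of Theorem E

We use the following facts from [1, §§2.3–2.4]. The space $\overline{\mathcal M}=\mathcal M\cup\partial\mathcal M$ is compact and metrisable. For $x\in\mathcal M$, the sets $\{x\}$ and $\{\xi\in\overline{\mathcal M}:x\le\xi\}$ are open and closed. A probability measure on $\partial\mathcal M$ is determined by its values on the sets $\uparrow x$.

*Necessity.* A finite prefix of a given infinite trace is determined by its letter counts. So an infinite trace has at most $(n+1)^{|\Sigma|}$ prefixes of length $n$. If (1) holds, then
$$t^n\sum_{|x|=n,\ \alpha\cdot x=\alpha}\lambda_\alpha(x)\le\sum_{|x|=n}\nu_\alpha(\uparrow x)\le(n+1)^{|\Sigma|}.$$
Hence $t\le R$.

*Existence.* Let $0<t\le R$. Choose positive numbers $t_n<t$ tending to $t$, and pairwise distinct states $\beta_n$. Put $g_n(\alpha)=G(t_n)(\alpha,\beta_n)\in(0,\infty)$, and
$$\nu^n_\alpha=\frac1{g_n(\alpha)}\sum_{x:\ \alpha\cdot x=\beta_n}t_n^{|x|}\lambda_\alpha(x)\,\delta_x.$$
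This is a probability measure on $\overline{\mathcal M}$, and by cancellativity
$$\nu_\alpha^n\{\xi:x\le\xi\}=t_n^{|x|}\lambda_\alpha(x)\frac{g_n(\alpha\cdot x)}{g_n(\alpha)}.\tag{9}$$

Fix a state $o$. The quantities (9) are at most $1$ and the system is accessible. So for each $\alpha$, the ratios $g_n(\alpha)/g_n(o)$ stay in a compact subset of $(0,\infty)$. Pass to a subsequence along which, for every $\alpha$, these ratios converge to some $u(\alpha)>0$ and $\nu^n_\alpha$ converges weakly to some $\nu_\alpha$.

For fixed $x$, we have $\nu_\alpha^n\{x\}=0$ for all large $n$, because the $\beta_n$ are distinct. So $\nu_\alpha$ is carried by $\partial\mathcal M$. Passing to the limit in (9) gives (1).

*Uniqueness.* Scale so that $R=1$. Let $\nu$ be a uniform measure with parameter $1$ and function $u$. Fix $a\in\Sigma$ and put $P=P_{\Sigma,a}(1)$.

An infinite trace $\xi$ with at least $n\geq1$ occurrences of $a$ has exactly one prefix $q_n(\xi)$ that is an $a$-tower with $n$ occurrences of $a$. Hence
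$$(P^nu)(\gamma)=u(\gamma)\,\nu_\gamma\{\xi:|\xi|_a\ge n\}.\tag{10}$$
In particular, the matrix $\widehat P(\gamma,\delta)=P(\gamma,\delta)u(\delta)/u(\gamma)$ is substochastic.

Take $\alpha$ with $G(1)(\alpha,\alpha)=\infty$. Apply Lemma 1 to a $(\Sigma,a)$-linking path from $\alpha$ to obtain $q$, and put $\beta=\alpha\cdot q$. Then
$$\sum_nP^n(\alpha,\beta)\ge G(1)(\alpha,\alpha)\,\lambda_\alpha(q)=\infty.$$
So $\beta$ is recurrent for $\widehat P$. Its class $E$ is closed, and $\widehat P[E]$ is stochastic, irreducible and recurrent. Neither $\beta$ nor $E$ depends on $u$.

By (10), $a$ occurs infinitely often $\nu_\beta$-almost surely. Every state has the form $\beta\cdot x$, and by (1) the measure $\nu_{\beta\cdot x}$ is the law of $x^{-1}\xi$ under $\nu_\beta(\,\cdot\mid\uparrow x)$. So the same conclusion holds from every state. Since $a$ was arbitrary, every letter occurs infinitely often, almost surely, from every state.

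In such a trace, every occurrence lies below an occurrence of each letter dependent on it. Since $\Sigma$ is connected, it lies below an occurrence of $a$. Thus every finite prefix of $\xi$ is a prefix of $q_n(\xi)$ for large $n$, and
$$\nu_\beta(\uparrow x)=\lim_{n\to\infty}\ \sum_{\substack{p\text{ an }a\text{-tower}\\|p|_a=n,\ x\le p}}\lambda_\beta(p)\frac{u(\beta\cdot p)}{u(\beta)}.\tag{11}$$
Only the values of $u$ on $E$ appear in (11).

Let $\nu'$ be another uniform measure with parameter $1$, with function $u'$. By (10), $Pu'\le u'$. So $u'/u$ is a positive superharmonic function for the irreducible recurrent chain $\widehat P[E]$, and is therefore constant on $E$. Now (11) gives $\nu'_\beta=\nu_\beta$. Conditioning on the cylinders $\uparrow x$ gives $\nu'=\nu$. ∎

## References

1. S. Abbes, *Markovian dynamics of concurrent systems*, Discrete Event Dyn. Syst. 29 (2019); arXiv:1505.05536.
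2. S. Abbes, J. Mairesse, Y.-T. Chen, *A spectral property for concurrent systems and some probabilistic applications*, arXiv:2003.03762.
3. S. Abbes, V. Jugé, *Ergodic properties of concurrent systems*, arXiv:2505.12810.
4. S. Abbes, V. Jugé, *Uniform generation of infinite concurrent runs: the case of trace monoids*, arXiv:1712.02120; and *Uniform generation of large traces*, arXiv:2410.01332.
5. G. X. Viennot, *Heaps of pieces, I: basic definitions and combinatorial lemmas*, Lecture Notes in Math. 1234, Springer, 1986.
6. Z. Afsar, N. S. Larsen, S. Neshveyev, *KMS states on Nica–Toeplitz C\*-algebras*, arXiv:1807.05822.
7. J. Christensen, *KMS states on the Toeplitz algebras of higher-rank graphs*, arXiv:1805.09010.
8. H. D. Victory, Jr., *On nonnegative solutions of matrix equations*, SIAM J. Algebraic Discrete Methods 6 (1985).
9. A. an Huef, M. Laca, I. Raeburn, A. Sims, *KMS states on the C\*-algebras of reducible graphs*, arXiv:1402.0276.
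10. M. Goldwurm, M. Santini, *Clique polynomials have a unique root of smallest modulus*, Inform. Process. Lett. 75 (2000).
11. D. Krob, J. Mairesse, I. Michos, *Computing the average parallelism in trace monoids*, Discrete Math. 273 (2003).
12. E. Seneta, *Non-negative Matrices and Markov Chains*, 2nd ed., Springer, 1981.
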